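\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wpq}{W_{p/q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Culler-Shalen seminorms of Whitehead link fillings]
{An elementary computation of the Culler-Shalen seminorms of Whitehead link fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Indurskis's formula for the total Culler-Shalen
seminorm of the manifold $\Wpq$ that results from $p/q$ filling on one cusp of
the Whitehead link exterior, for $p$ odd. The seminorm of a peripheral element
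is the degree of a rational function of one variable, and we read this degree
off from three products of binomials. The argument also covers the previously
excluded slope $3$, and it gives the seminorm for even $p$ when
$p/q\neq 0,4$.
\end{abstract}
\subjclass{Primary 57M27; Secondary 20C15, 57N10}
\keywords{Whitehead link, Dehn filling, character variety, Culler-Shalen seminorm}
\maketitle

\section{Introduction}

Write $W$ for the exterior of the right-handed Whitehead link, and
$(\mu_0,\lambda_0)$, $(\mu_1,\lambda_1)$ for the meridian-longitude pairs of
its two boundary tori. Given coprime integers $p$ and $q>0$, we fill the first
torus along $\mu_0^p\lambda_0^q$ and call the result $\Wpq$. On the remaining
torus we abbreviate $\mu=\mu_1$ and $\lambda=\lambda_1$, and we assign the
slope $k/n$ to $\mu^k\lambda^n$. For a slope $k'/n'$ in lowest terms, put
$\Delta(\mu^k\lambda^n,k'/n')=|kn'-nk'|$.

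This family includes the twist knot exteriors ($p=\pm1$), whose Culler-Shalen
seminorms were found by Boyer, Mattman and Zhang \cite{BMZ}. Indurskis
\cite{I} extended their result to all odd $p$ with $p/q\neq3$. Our purpose is to
prove his theorem by a direct calculation, which needs no exception at
$p/q=3$.

\begin{Theorem}\label{thm:main}
Suppose that $p$ is odd. Then the total Culler-Shalen seminorm of $\Wpq$ is
\[
  \norm{\gamma}=\sum_{j=1}^{3}a_j\,\Delta(\gamma,\beta_j),
\]
where $\beta_1=4$, $\beta_3=0$, and $\beta_2,a_1,a_2,a_3$ are listed in
table~\ref{tab:main}. Its least non-zero value on $H_1(\partial\Wpq;\Z)$ is
$\norm{\mu}$, which equals the number $s$ in the same table.
\end{Theorem}

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
$\begin{array}{c||c|c|c|c|c}
p/q\in & \beta_2 & a_1 & a_2 & a_3 & s\\ \hline
(-\infty,0) & 4q/p      & -p+2q-1 & 2 & 2q-2 & -3p+4q-3\\
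(0,2)       & (2p+4q)/p & -p+2q-1 & 2 & 2q-2 & p+4q-3\\
(2,4)       & (6q-p)/q  & p-2q-1  & 4 & 2q-2 & p+4q-3\\
(4,\infty)  & 4q/(p-2q) & p-2q-1  & 2 & 2q-2 & 3p-4q-3
\end{array}$
\medskip
\caption{Slopes, coefficients and minimal seminorm for odd $p$}
\label{tab:main}
\end{table}

The $\beta_j$ are the possible boundary slopes of $\Wpq$, as derived in
\cite{I} from the work of Hoste and Shanahan \cite{HS}. We use no topological
information about them: they come out of the calculation.

The proof in \cite{I}, which is the only earlier one known to us, solves a
linear system for the $a_j$. The equations come from the list of boundary slopes
and from character counts for three Seifert fillings. To determine the
solution, the zeros of $\tr^2\mu-4$ are counted as well. This requires an
analysis of the roots of a resultant, deformation results for reducible
representations, twisted cohomology, and a large Gr\"obner basis computation.

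We count poles instead, and need none of these steps. The eigenvalues of
$\mu_0$ and $\lambda_0$ are powers of a single variable $z$, and the group
relation expresses the other traces we need in terms of $z$. Their poles can
then be seen by inspection.

The case of even $p$ is left open in \cite{I} because of an obstruction to
lifting projective representations. No lifting occurs in our argument, and a few
more lines give:

\begin{Theorem}\label{thm:even}
Suppose that $p$ is even and $p/q\neq0,4$. Then the formula for
$\norm{\gamma}$ in Theorem~\ref{thm:main} holds with $a_1=|p-2q|$, provided that
$\Delta(\gamma,\beta_2)$ is computed from the numerator and denominator shown
in table~\ref{tab:main}, without cancelling common factors. For $p/q=2$, either
adjacent row may be used.
\end{Theorem}

Several of our ingredients have appeared before. The formula for $\tr^2\mu$ in
\eqref{eq:xgh} is equivalent to one of Tillmann's equations for the eigenvalue
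variety of $W$ (see \cite{Ti}, and the polynomial $h_1$ in
\cite[\S3.2]{I}). Indurskis diagonalizes the filled cusp in \cite[\S4.2]{I}, in
the case where $\mu$ is parabolic. For $q=1$, Baker and Petersen \cite{BP}
describe the canonical component as a hyperelliptic curve. Wan and Katerba
\cite{WK} show that restricting irreducible characters of $W$ to one cusp has
degree two, and they use this map to study how the curves of different fillings
intersect. Finally, two ideas come from \cite[Chapter~1]{CGLS}: pole orders are
absolute values of linear forms, and minimality is proved by comparing zeros.
We prove each of these statements in the form in which we use it.

\medskip
The paper is arranged as follows.
\begin{description}
\item[Section~\ref{sec:prelim}] We fix the definitions and the group
presentation.
\item[Section~\ref{sec:characters}] We parametrize the irreducible characters
and identify $\norm{\gamma}$ with the degree of a rational function
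$F_\gamma(z)$.
\item[Section~\ref{sec:poles}] We list the poles of $F_\gamma$ and their orders.
\item[Section~\ref{sec:total}] We add up these orders and deduce both theorems.
\end{description}

\section{Preliminaries and outline}\label{sec:prelim}

Let $X$ be the affine algebraic set of $\SL_2(\C)$-characters of
$\pi_1(\Wpq)$. We use two basic facts from \cite[\S1]{CS}: the reducible
characters form a Zariski closed subset of $X$, and irreducible representations
with equal characters are conjugate.

Put $L=\pi_1(\partial\Wpq)=H_1(\partial\Wpq;\Z)$, and for $\gamma\in L$ let
$f_\gamma(\chi)=\chi(\gamma)^2-4$. A \emph{non-trivial curve} is a
one-dimensional component of $X$ that contains an irreducible character. The
\emph{total Culler-Shalen seminorm} $\norm{\gamma}$ is the sum of the degrees of
$f_\gamma$ on the smooth projective models of the non-trivial curves, a constant
function having degree zero (cf.\ \cite{CGLS,BZ,I}).

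We will see that the irreducible characters form a set of dimension one. This
set therefore differs from the union of the non-trivial curves in finitely many
points. Since a degree is the cardinality of a generic fibre, it follows that
\begin{equation}\label{eq:count}
  \norm{\gamma}=\#\{\chi\in X \text{ irreducible} : f_\gamma(\chi)=\zeta\}
  \quad\text{for all but finitely many }\zeta\in\C.
\end{equation}
In particular, any finite set of characters may be ignored.

We take the standard two-bridge presentation (see e.g.\ \cite[\S3]{Tr}), with
the same longitudes as in \cite[\S3]{I}:
\begin{gather*}
  \pi_1(\Wpq)=\langle\,\mu_0,\mu_1 \mid
     \mu_0\lambda_0=\lambda_0\mu_0,\ \mu_0^p\lambda_0^q=1\,\rangle,\\
  \lambda_0=\mu_1\mu_0\mu_1^{-1}\mu_0^{-1}\mu_1^{-1}\mu_0\mu_1\mu_0^{-1},\qquad
  \lambda_1=\mu_0\mu_1\mu_0^{-1}\mu_1^{-1}\mu_0^{-1}\mu_1\mu_0\mu_1^{-1}.
\end{gather*}
The first relation is equivalent to $\mu_1\lambda_1=\lambda_1\mu_1$, which is
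the form used in \cite{I}; the two relators are cyclic permutations of each
other.

For a representation $\rho$ we always write $A=\rho(\mu_0)$, $B=\rho(\mu_1)$,
$C=ABA^{-1}$ and $x=\tr B$. The words for the longitudes then become
\begin{equation}\label{eq:words}
  BC^{-1}=\rho(\lambda_0)\,C^{-1}B,\qquad
  \rho(\mu\lambda)=(BC^{-1})^{-1}A^{-1}BA .
\end{equation}
We will solve the first equation, and then use the second to find the traces on
the unfilled cusp. We assume that $p$ is odd until section~\ref{sec:even}.

\section{The characters of a once-filled Whitehead link exterior}
\label{sec:characters}

Let $K$ be an algebraic closure of the field $\C(z)$. Whether $z$ is the
indeterminate or a non-zero complex number, we put
\[
  m=z^{2q},\qquad t=z^{-p}.
\]
This section establishes:

\begin{Proposition}\label{prop:param}
There is a representation $\rho_K\colon\pi_1(\Wpq)\to\SL_2(K)$ for which the
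elements $F_\gamma=(\tr\rho_K(\gamma))^2-4$, $\gamma\in L$, have the following
properties.
\begin{enumerate}
\item $F_\gamma\in\C(z)$, $F_\gamma(z^{-1})=F_\gamma(z)$, and
$\norm{\gamma}=\deg F_\gamma$.
\item $F_\mu=x^2-4$, $F_\lambda=g^2F_\mu$ and $F_{\mu\lambda}=h^2F_\mu$, where
$x,g,h\in K$ satisfy
\begin{equation}\label{eq:xgh}
\begin{gathered}
  x^2=\frac{(1+t)^2(1-m^2t)}{t(1-m)(1+mt)},\qquad
  h=\frac{1+m^3t}{m(1+mt)},\\
  g^2=\frac{t(1-m^2t)(1-m)^3(1+m)^2}{m^2(1+mt)^3}.
\end{gathered}
\end{equation}
\item For each $\gamma$ there is $\eta_\gamma\in\Z[x,g,h]$ with
$F_\gamma=\eta_\gamma^2F_\mu$.
\end{enumerate}
\end{Proposition}

\subsection{Representations that are parabolic on the filled cusp}

\begin{Lemma}\label{lem:parabolic}
Only finitely many irreducible characters have $\tr A=\pm2$.
\end{Lemma}

\begin{proof}
Let $e$ be an eigenvector of $A$. By irreducibility, $A\neq\pm I$ and $(e,Be)$
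is a basis. As $\rho(\lambda_0)$ commutes with $A$, in this basis we have
\[
  A=\pm\begin{pmatrix}1&w\\0&1\end{pmatrix},\quad
  B=\begin{pmatrix}0&-1\\1&x\end{pmatrix},\quad
  \rho(\lambda_0)=\varepsilon\begin{pmatrix}1&w'\\0&1\end{pmatrix},
\]
with $w\neq0$ and $\varepsilon=\pm1$. The filling relation gives $pw+qw'=0$.
The first equation in \eqref{eq:words} reads
\[
  \begin{pmatrix}1&-w\\-w&w^2+1\end{pmatrix}
  =\varepsilon\begin{pmatrix}1&w'\\0&1\end{pmatrix}
   \begin{pmatrix}w^2+1-wx&\ast\\w&1+wx\end{pmatrix}.
\]
Its second row gives $\varepsilon=-1$ and $wx=-w^2-2$. The upper left entry then
gives $2w^2+ww'+4=0$, that is, $(p-2q)w^2=4q$. This leaves at most two pairs
$(w,x)$.
\end{proof}

\subsection{Representations that are diagonal on the filled cusp}

The next lemma applies over both $\C$ and $K$.

\begin{Lemma}\label{lem:diagonal}
Suppose that $m\neq1$, and let
\[
  A=\diag(z^q,z^{-q}),\qquad
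  B=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad ad-bc=1,\quad bc\neq0.
\]
The word $\lambda_0$ takes the value $\diag(t,t^{-1})$ at $(A,B)$ if and only if
\begin{equation}\label{eq:curve}
  a=td\qquad\text{and}\qquad (1-m)(1+mt)\,ad=1-m^2t.
\end{equation}
In that case $A$ and $B$ define an irreducible representation $\rho$ of
$\pi_1(\Wpq)$, and $\rho(\mu\lambda)=hB-gI$, where
\begin{equation}\label{eq:gh}
  h=1+(1-m)^2\,\frac{ad}{m},\qquad g=(1-m)^2\,a\Bigl(\frac{ad}{m}-bc\Bigr).
\end{equation}
\end{Lemma}

\begin{proof}
We have $C=\left(\begin{smallmatrix}a&mb\\c/m&d\end{smallmatrix}\right)$, and
hence
\begin{align*}
  BC^{-1}&=\begin{pmatrix}ad-bc/m&(1-m)ab\\(1-1/m)cd&ad-mbc\end{pmatrix},\\
  C^{-1}B&=\begin{pmatrix}ad-mbc&(1-m)bd\\(1-1/m)ac&ad-bc/m\end{pmatrix}.
\end{align*}
In the equation $BC^{-1}=\diag(t,t^{-1})\,C^{-1}B$, both off-diagonal entries
say that $a=td$, and both diagonal entries say that $ad-bc/m=t(ad-mbc)$.
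Substituting $bc=ad-1$ gives \eqref{eq:curve}. If these equations hold, then so
do both group relations. The representation is irreducible because $B$
preserves neither eigenline of $A$.

Since
$A^{-1}BA=\left(\begin{smallmatrix}a&b/m\\mc&d\end{smallmatrix}\right)$, the
second equation in \eqref{eq:words} shows that the first row of
$\rho(\mu\lambda)$ is
\[
  \Bigl(\,a\bigl(1+(1-m)^2bc\bigr),\ \ b\bigl(1+(1-m)^2ad/m\bigr)\Bigr)
  =(ha-g,\ hb).
\]
Now $\rho(\mu\lambda)$ commutes with the non-scalar matrix $B$, so it is a
linear combination of $B$ and $I$. As $b\neq0$, the first row determines the
coefficients.
\end{proof}

If $1+mt=0$, then \eqref{eq:curve} forces $m^2t=1$, so that $(m,t)=(-1,1)$. But
$m^pt^{2q}=1$ and $p$ is odd, so
\begin{equation}\label{eq:odd}
  (m,t)\neq(-1,1).
\end{equation}
Therefore \eqref{eq:curve} is equivalent to $1+mt\neq0$, $a=td$ and
\begin{equation}\label{eq:D}
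  d^2=D(z):=\frac{1-m^2t}{t(1-m)(1+mt)}.
\end{equation}
For later use, note that these equations imply
\begin{equation}\label{eq:bc}
  bc=\frac{m(1-t)}{(1-m)(1+mt)},\qquad
  \frac{ad}{m}-bc=\frac{1+m}{m(1+mt)}.
\end{equation}

\subsection{The seminorm as the degree of a rational function}

\begin{proof}[Proof of Proposition~\ref{prop:param}]
Consider the matrices
\begin{equation}\label{eq:normal}
  A=\diag(z^q,z^{-q}),\qquad B=\begin{pmatrix}td&1\\td^2-1&d\end{pmatrix}.
\end{equation}
Choose $d\in K$ with $d^2=D(z)$. By Lemma~\ref{lem:diagonal} and \eqref{eq:bc},
these matrices define a representation over $K$, which we take as $\rho_K$.

(1) The trace of a word in the matrices \eqref{eq:normal} is a polynomial in
$z^{\pm1}$ and $d$. Replacing $d$ by $-d$ replaces $(A,B)$ by the conjugate of
$(A,-B)$ under $\diag(1,-1)$. So the squared trace involves only even powers of
$d$, and $F_\gamma\in\C(z)$.

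Let $Y$ be the curve of complex pairs $(z,d)$ with $d^2=D(z)$, $z\neq0$ and
\[
  (1-m)(1-t)(1+mt)(1-m^2t)\neq0 .
\]
It has two points over all but finitely many values of $z$. Through
\eqref{eq:normal}, each point of $Y$ gives an irreducible character, at which
$f_\gamma$ has the value $F_\gamma(z)$.

Conversely, take an irreducible representation with $\tr A\neq\pm2$, and order
the two eigenlines of $A$. In a corresponding basis, $A=\diag(\sigma,\sigma^{-1})$
and $\rho(\lambda_0)=\diag(\tau,\tau^{-1})$ with $\sigma^p\tau^q=1$. Since $p$
and $q$ are coprime, there is a unique $z\in\C^*$ with $\sigma=z^q$ and
$\tau=z^{-p}$. Here $m\neq1$, and irreducibility gives $bc\neq0$. Rescaling the
basis, we may assume $b=1$. By Lemma~\ref{lem:diagonal}, the representation now
has the form \eqref{eq:normal} with $d^2=D(z)$, and $(z,d)$ is determined by the
ordering. The opposite ordering gives $(z^{-1},td)$, which is a different pair
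because $m\neq1$.

Together with Lemma~\ref{lem:parabolic}, this shows that the map $Y\to X$ is
two-to-one onto its image and misses only finitely many irreducible characters.
It also shows that $F_\gamma(z^{-1})=F_\gamma(z)$. The irreducible characters
thus form a set of dimension one, and for generic $\zeta$ equation
\eqref{eq:count} gives
\[
  \norm{\gamma}=\tfrac12\,\#\{(z,d)\in Y: F_\gamma(z)=\zeta\}
  =\#\{z: F_\gamma(z)=\zeta\}=\deg F_\gamma .
\]

(2) and (3). Let $g$ and $h$ be given by \eqref{eq:gh}. The formulas
\eqref{eq:xgh} follow from $x=(1+t)d$, $a=td$, \eqref{eq:D} and \eqref{eq:bc}.
Comparing the differences of the two eigenvalues, we see that a matrix
$N=\xi I+\eta B$ of determinant one satisfies
\[
  (\tr N)^2-4=\eta^2(x^2-4).
\]
Apply this to $\rho_K(\mu\lambda)=hB-gI$ and to
$\rho_K(\lambda)=hI-gB^{-1}=(h-gx)I+gB$ to obtain (2). Finally, $B^2=xB-I$, so
the combinations of $I$ and $B$ with coefficients in $\Z[x,g,h]$ form a ring.
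This ring contains $B^{\pm1}$, $\rho_K(\lambda)$ and
$\rho_K(\lambda)^{-1}=hI-gB$. Hence it contains every $\rho_K(\gamma)$, which
proves (3).
\end{proof}

\section{The poles of the trace functions}\label{sec:poles}

For $P\in\C P^1$ and $f\in\C(z)$, put $\nu_P(f)=-\operatorname{ord}_Pf$. With
the notation $r^+=\max(r,0)$, the order of the pole of $f$ at $P$ is
$\nu_P(f)^+$. In this section we prove:

\begin{Proposition}\label{prop:poles}
For each $P\in\C P^1$ there is a linear form $\ell_P$ on $L$ such that
$\nu_P(F_\gamma)^+=|\ell_P(\gamma)|$ for all $\gamma\in L$. At the points listed
in table~\ref{tab:poles}, it is the form shown there, up to sign. Moreover
$\ell_\infty=\pm\ell_0$. At every other point, $x^2$, $g^2$ and $h$ are regular
and $\ell_P=0$.
\end{Proposition}

\begin{table}[htb]
\centering
\small
\renewcommand{\arraystretch}{1.25}
$\begin{array}{l||c|c|c|c}
P & \nu_P(x^2) & \nu_P(g^2) & \nu_P(h^2) & \ell_P(\mu^k\lambda^n)\\ \hline
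m=1,\ z\neq\pm1   & 1    & -3     & 0     & k\\
mt=-1,\ z\neq-1   & 1    & 3      & 2     & k-4n\\ \hline
z=0,\ p<0         & -p   & p+4q   & 4q    & pk-4qn\\
z=0,\ 0<p<2q      & p    & p+4q   & 4q    & pk-(2p+4q)n\\
z=0,\ 2q<p<4q     & 2q   & 10q-2p & 8q-2p & 2qk-(12q-2p)n\\
z=0,\ 4q<p<6q     & p-2q & 6q-p   & 8q-2p & (p-2q)k-4qn\\
z=0,\ 6q<p        & p-2q & 6q-p   & -4q   & (p-2q)k-4qn
\end{array}$
\medskip
\caption{The poles of $x^2$ other than $\infty$, and their linear forms}
\label{tab:poles}
\end{table}

\begin{proof}
Extend $\operatorname{ord}_P$ to a valuation of $K$. The commuting matrices
$\rho_K(\mu)$ and $\rho_K(\lambda)$ have a common eigenvector, say with
eigenvalues $u$ and $v$. For $\gamma=\mu^k\lambda^n$ we have
$F_\gamma=(u^kv^n-u^{-k}v^{-n})^2$, so we may take
$\ell_P(\gamma)=2k\,\nu_P(u)+2n\,\nu_P(v)$. The symmetry
$F_\gamma(z^{-1})=F_\gamma(z)$ gives $\ell_\infty=\pm\ell_0$.

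A linear form is determined up to sign by its absolute values at $\mu$,
$\lambda$ and $\mu\lambda$. If $x^2$, $g^2$ and $h$ are regular at $P$, these
values are zero by Proposition~\ref{prop:param}(2). If $x^2$ has a pole at $P$,
they are
\[
  \nu_P(x^2),\qquad \bigl(\nu_P(x^2)+\nu_P(g^2)\bigr)^+,\qquad
  \bigl(\nu_P(x^2)+\nu_P(h^2)\bigr)^+ .
\]
In each row of the table, these are the absolute values of the listed form at
$(k,n)=(1,0)$, $(0,1)$ and $(1,1)$. It remains to read off the orders of $x^2$,
$g^2$ and $h$ from \eqref{eq:xgh}.

Each binomial in \eqref{eq:xgh} has the form $1\pm z^r$ and has only simple
zeros in $\C^*$. A pole in $\C^*$ requires $m=1$ or $mt=-1$, which leaves the
following cases.
\begin{itemize}
\item Let $m=1$ and $z\neq\pm1$. Then $t\neq\pm1$, since $z^{2q}=z^{2p}=1$
implies $z^2=1$. So $1-m$ is the only binomial that vanishes. This gives the
first row.
\item Let $mt=-1$ and $z\neq-1$. Then $m\neq1$ by the same argument, and
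$m\neq-1$ by \eqref{eq:odd}. Hence $1+t=1-m^{-1}$, $1-m^2t=1+m$ and
$1+m^3t=1-m^2$ are non-zero, and only $1+mt$ vanishes. This gives the second
row.
\item At $z=1$ the vanishing binomials are $1-m$ and $1-m^2t$. At $z=-1$ they are
$1-m$, $1+t$, $1+mt$ and $1+m^3t$. At both points, $x^2$, $g^2$ and $h$ are
regular.
\end{itemize}
At $z=0$ we have $\nu_0(t)=p$, $\nu_0(m)=-2q$, $\nu_0(1\pm m)=0$ and
$\nu_0(1\pm m^jt)=(p-2jq)^+$. Consequently
\begin{align*}
  \nu_0(x^2)&=|p|+(p-4q)^+-(p-2q)^+,\\
  \nu_0(g^2)&=p+4q+(p-4q)^+-3(p-2q)^+,\\
  \nu_0(h^2)&=4q+2(p-6q)^+-2(p-2q)^+,
\end{align*}
which gives the last five rows.
\end{proof}

\section{The total Culler-Shalen seminorm}\label{sec:total}

We now prove Theorem~\ref{thm:main} in sections~\ref{sec:coeff}
and~\ref{sec:min}, and Theorem~\ref{thm:even} in section~\ref{sec:even}.

\subsection{The coefficients for $p$ odd}\label{sec:coeff}

The first row of table~\ref{tab:poles} accounts for $2q-2$ points. The second
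accounts for $|p-2q|-1$ points, since $z=-1$ is one of the roots of
$z^{2q-p}=-1$. The degree of $F_\gamma$ is the sum of its pole orders, so
Propositions~\ref{prop:param} and~\ref{prop:poles} give
\begin{equation}\label{eq:total}
  \norm{\gamma}=(|p-2q|-1)\,\Delta(\gamma,4)+2\,|\ell_0(\gamma)|
  +(2q-2)\,\Delta(\gamma,0).
\end{equation}
As $p$ is odd, the fractions $\beta_2$ in table~\ref{tab:main} are in lowest
terms. Comparing the two tables, we find
$2|\ell_0(\gamma)|=a_2\Delta(\gamma,\beta_2)$ in every range. This is the formula
of Theorem~\ref{thm:main}.

\subsection{The minimal seminorm for $p$ odd}\label{sec:min}

Setting $\gamma=\mu$ in \eqref{eq:total} gives
\[
  \norm{\mu}=|p-2q|+2q-3+2\nu_0(x^2),
\]
which is the positive number $s$ of table~\ref{tab:main}.

Let $P$ be a zero of $F_\mu=x^2-4$. Since $x^2$ has a pole at $\infty$ and at
every point of table~\ref{tab:poles}, the point $P$ is none of these. By
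Proposition~\ref{prop:poles}, the elements $x$, $g$ and $h$ have non-negative
valuation at $P$, and hence so does $\eta_\gamma$. Thus
$F_\gamma=\eta_\gamma^2F_\mu$ vanishes at $P$ to at least the same order as
$F_\mu$. If $\norm{\gamma}\neq0$, then $F_\gamma$ is not constant, and counting
zeros yields
\[
  \norm{\gamma}=\deg F_\gamma\geq\deg F_\mu=s .
\]
Theorem~\ref{thm:main} follows. \qed

\begin{Remark}
If $p/q\neq3$, then $x^2=(1+t)^2D$ has a simple pole: either one of the first
two rows of table~\ref{tab:poles} occurs, or $p=q=1$ and $\nu_0(x^2)=1$. So $D$
is not a square, $Y$ is irreducible, and $X$ contains exactly one non-trivial
curve. The number $s$ is then also the minimal seminorm of that curve.
\end{Remark}

\subsection{Fillings with $p$ even}\label{sec:even}

Let $p$ be even and $p/q\neq0,4$. No binomial used above vanishes identically,
and Lemmas~\ref{lem:parabolic} and~\ref{lem:diagonal} remain valid. The orders
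at $z=0$ are given by the same formulas, with the adjacent rows of
table~\ref{tab:poles} giving the same form $\ell_0$ when $p=2q$ or $p=6q$. Only
two things change in the derivation of \eqref{eq:total}.

First, $m=t=1$ at $z=-1$, so this point now behaves like $z=1$. The equation
$mt=-1$ has $|p-2q|$ roots, and $m\neq1$ at all of them.

Second, \eqref{eq:odd} can fail. The equations $z^{2q}=-1$ and $z^p=1$ force the
order of $z$ to be a multiple of $4$ that divides $\gcd(p,4q)=\gcd(p,4)$. So if
$4\nmid p$, then \eqref{eq:odd} still holds, and we obtain \eqref{eq:total} with
first coefficient $|p-2q|$, as claimed.

If $4\mid p$, then \eqref{eq:odd} fails exactly at $z=\pm i$. The binomials
vanishing there are $1+m$, $1+mt$, $1-m^2t$ and $1+m^3t$, so $x^2$, $g^2$ and
$h$ are regular at these two points. Hence $\deg F_\gamma$ is given by the right
side of \eqref{eq:total} with first coefficient $|p-2q|-2$.

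On the other hand, at $z=\pm i$ the equations \eqref{eq:curve} reduce to $a=d$.
They give one further curve of characters, parametrized by $x=2d$ and
irreducible for $x\neq\pm2$. (The values $i$ and $-i$ correspond to the two
orderings of the eigenlines.) On this curve \eqref{eq:gh} becomes $g=2x-x^3$ and
$h=1-x^2$. Thus $f_\mu=x^2-4$, $f_\lambda=g^2f_\mu$ and
$f_{\mu\lambda}=h^2f_\mu$ are polynomials in $x$ of degrees $2$, $8$ and $6$. The
argument with linear forms in Proposition~\ref{prop:poles}, applied at the only
pole $x=\infty$, shows that this curve contributes $2|k-4n|=2\Delta(\gamma,4)$.
The total coefficient of $\Delta(\gamma,4)$ is again $|p-2q|$, which proves
Theorem~\ref{thm:even}. \qed

\end{document}
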